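# Coarsely equivalent, linearly incomparable operator space structures on a single Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braga and Oikhberg constructed separable operator spaces $X,Y$ whose bounded subsets are almost completely coarsely equivalent, such that $X$ embeds isomorphically, but not almost completely isomorphically, into $Y$. We construct a continuum of pairwise incomparable examples that are all isometric to $\ell_2$. We also construct a continuum of mutually isometric separable examples for which the equivalences hold on the whole space. In both families the equivalences are asymptotically isometric. A rigidity theorem shows that global examples cannot be reflexive, and that separable global examples cannot be Lipschitz.

## 1. Introduction

Operator spaces are complex, and "linear" means complex-linear. A map $f:X\to Y$ acts on matrices entrywise, and its amplifications are also denoted by $f$. We write $B_X$ for the closed unit ball.

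A sequence of maps $f^n:X\to Y$ is an *almost complete coarse embedding* if the maps $f^n:M_n(X)\to M_n(Y)$ are equi-coarse embeddings. This means that for every $r>0$ there is $s>0$, independent of $n$, such that
$$\|x-y\|\le r\Rightarrow\|f^n(x)-f^n(y)\|\le s,\qquad \|x-y\|\ge s\Rightarrow\|f^n(x)-f^n(y)\|\ge r .$$
It is an *almost complete Lipschitz embedding* if for some $D$ and all $n$,
$$D^{-1}\|x-y\|\le\|f^n(x)-f^n(y)\|\le D\|x-y\|\qquad(x,y\in M_n(X)).$$
If moreover the $f^n$ are (real-)linear, it is an *almost complete (real-)isomorphic embedding*. When the $f^n$ are bijections we speak of an *equivalence*.

The *bounded subsets* of $X$ and $Y$ are *almost completely coarsely equivalent* if there are bijections $f^n:X\to Y$ such that the restrictions of $f^n$ to $nB_{M_n(X)}$, and of $(f^n)^{-1}$ to $nB_{M_n(Y)}$, are equi-coarse embeddings.

### Previous results

The main theorem of [BO], which improves [Br, Theorem 1.8], is the following.

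**Theorem (Braga–Oikhberg).** *There are separable operator spaces $X,Y$ such that $X$ embeds isomorphically into $Y$, $X$ does not almost completely isomorphically embed into $Y$, and the bounded subsets of $X$ and $Y$ are almost completely coarsely equivalent.*

Their $Y$ is an $\ell_1$-sum of renormings of $\mathrm{MAX}(L_1)$. To my knowledge this is the strongest known result of its kind.

For maps controlled on the whole space, Braga, Chávez-Domínguez and Sinclair [BCS, Theorem 1.4] separated nonlinear from linear embeddability. Their examples are nonseparable, give embeddings rather than equivalences, and are already distinguished as Banach spaces.

In the other direction, an almost complete coarse embedding yields a complete real-isomorphic embedding into an ultrapower of the target [BC1, Proposition 4.4]. For separable domains, linearization into the target itself is known for almost complete isometric embeddings, and for almost complete Lipschitz embeddings into dual operator spaces [BCS, Theorems 1.5 and 1.6]. The later papers [BC2, CD] concern small-scale notions and free spaces.

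### New results

Let $\mathcal H$ be the set of operator space structures $E$ on the Hilbert space $\ell_2$ such that

- $\|u\|_{cb}=\|u\|$ for every bounded linear $u:E\to E$;
- $\|\bar x\|_E=\|x\|_E$ for every matrix $x$ over $\ell_2$, where the bar is coordinatewise conjugation in $\ell_2$.

Examples are $\mathrm{MIN}(\ell_2)$, $\mathrm{MAX}(\ell_2)$, $OH$, and the row and column spaces $R$ and $C$. Write $E\simeq F$ if the identity $E\to F$ is a complete isomorphism.

**Theorem A (Hilbertian examples).** *Let $N\in\mathbb N$. There are operator space structures $(X_E)_{E\in\mathcal H}$ on $\ell_2$ with the following properties.*

1. *The first $N$ matrix norms of each $X_E$ are those of $\mathrm{MIN}(\ell_2)$.*
2. *If $E\not\simeq F$ and $E\not\simeq \mathrm{MIN}(\ell_2)$, then $X_E$ does not almost completely real-isomorphically embed into $X_F$.*
3. *For all $E,F\in\mathcal H$, $n\in\mathbb N$, $r\ge1$ and $\varepsilon>0$, there is a bijection $f:X_E\to X_F$ such that $\|f(v)\|=\|v\|$ for all $v\in X_E$, both $f$ and $f^{-1}$ are $(1+\varepsilon)$-Lipschitz, and*
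$$\big|\,\|f(x)-f(y)\|-\|x-y\|\,\big|\le\varepsilon\qquad\big(x,y\in M_n(rB_{X_E})\big).$$

Taking $r=n$ and $\varepsilon=1/n$ shows that the bounded subsets of any two $X_E$ are almost completely coarsely equivalent.

Call $\omega:[0,\infty)\to[0,\infty)$ a *nontrivial gauge* if it is continuous, increasing and subadditive, with $\omega(0)=0$, $\omega(t)\ge t$ for all $t$, $\omega(t)=t$ for $t\ge1$, and $\omega(t)/t\to\infty$ as $t\to0$. An example is $t+t\log^+(1/t)$.

**Theorem B (global examples).** *Let $N\in\mathbb N$ and let $\omega$ be a nontrivial gauge. There are a separable Banach space $V$ and operator space structures $(Y_E)_{E\in\mathcal H}$ on $V$ with the following properties.*

1. *The first $N$ matrix norms of each $Y_E$ are those of $\mathrm{MIN}(V)$.*
2. *If $E\not\simeq F$ and $E\not\simeq \mathrm{MIN}(\ell_2)$, then $Y_E$ does not almost completely real-isomorphically embed into $Y_F$.*
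3. *For all $E,F\in\mathcal H$, $n\in\mathbb N$ and $\varepsilon>0$, there is a bijection $f:Y_E\to Y_F$ such that*
$$\big|\,\|f(x)-f(y)\|-\|x-y\|\,\big|\le\varepsilon\,\omega(\|x-y\|)\qquad\text{for all }x,y\in M_n(Y_E),$$
*and $f^{-1}$ satisfies the same estimate.*

Since $\omega(t)\le\max(t,1)$, any two $Y_E$ are almost completely coarsely equivalent, with no restriction to bounded sets. The amplifications and their inverses are also equi-uniformly continuous.

**Theorem C (rigidity).** *Let $(f^n:X\to Y)_n$ be an almost complete coarse embedding. Suppose that either*

*(a) $Y$ is complemented in $Y^{**}$ as a Banach space, or*

*(b) $X$ is separable and $(f^n)$ is an almost complete Lipschitz embedding.*

*Then $X$ almost completely real-isomorphically embeds into $Y$. If the $f^n$ are bijections, the real-linear maps can be chosen bijective.*

By Lemma 1 below, each of Theorems A and B gives a continuum of spaces with no almost complete real-isomorphic embedding between any two of them, in either direction. Any two of these spaces satisfy the Braga–Oikhberg theorem, with the isomorphic embedding replaced by a surjective isometry of the first $N$ matrix levels.

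Theorem C shows that these results are sharp in two ways.

- By (a), the equivalences in Theorem A cannot be made global, and $V$ in Theorem B cannot be reflexive or a dual space. In particular, the bounded-subset notion is strictly weaker than the global one.
- By (b), Theorem B fails for $\omega(t)=t$, although it holds for every nontrivial gauge.

Part (b) also removes the duality hypothesis from [BCS, Theorem 1.6]. Its Banach space analogue is false, since every separable Banach space Lipschitz embeds into $c_0$ [Ah].

**Sources of ideas.** Shifting along a direct sum of nearby spaces goes back to Ribe [Ri]. Coordinatewise logarithmic spirals are a known source of almost isometries of Euclidean balls that are far from linear; compare [Ma] and the Kalton–Peck map [KP]. Section 6 uses Kalton's free spaces with a gauge [Ka], and renorms along a quotient map as in [Br, BO]. Section 7 makes the Hadamard matrix argument of [BC1] quantitative and combines it with classical averaging by invariant means. The main new steps for Theorem A are Lemmas 5 and 6.

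## 2. Preliminaries

For $x\in M_n(X)$ we write $\|x\|_X$ for its matrix norm, and
$$\|x\|_{\min}=\sup_{\varphi\in B_{X^*}}\|[\varphi(x_{ij})]\|$$
for its norm in $M_n(\mathrm{MIN}(X))$. Bounded linear maps satisfy $\|Tx\|_{\min}\le\|T\|\|x\|_{\min}$, and linear isometric embeddings preserve $\|\cdot\|_{\min}$. We have
$$\max_{i,j}\|x_{ij}\|\le\|x\|_{\min}\le\|x\|_X\le n\max_{i,j}\|x_{ij}\|. \tag{1}$$
The last inequality follows by splitting $x$ into $n$ cyclic diagonals.

Let $E\in\mathcal H$, let $W\subset\ell_2$ be a closed subspace, and let $u:W\to\ell_2$ be linear with $s\|v\|\le\|uv\|\le t\|v\|$ on $W$. Then
$$s\|x\|_E\le\|ux\|_E\le t\|x\|_E\qquad(x\in M_n(W)). \tag{2}$$
To see this, extend $u$, and $u^{-1}$ if $s>0$, by zero on the orthogonal complement of its domain.

An operator is *strictly singular* if it is not bounded below on any infinite-dimensional subspace. We use two standard facts [LT, Section 2.c]. Strictly singular operators form an operator ideal. If $S$ is strictly singular and $\delta>0$, every closed infinite-dimensional subspace contains another one on which $S$ has norm at most $\delta$.

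**Lemma 1.** *There are $E^\alpha\in\mathcal H$, $0<\alpha\le\frac12$, such that $E^\alpha\not\simeq\mathrm{MIN}(\ell_2)$, and $E^\alpha\not\simeq E^{\alpha'}$ for $\alpha\ne\alpha'$.*

*Proof.* Put
$$\|x\|_{E^\alpha}=\sup\{d^{\alpha-1/2}\|ux\|_R:\ d\in\mathbb N,\ u\in B(\ell_2),\ \|u\|\le1,\ \operatorname{rank}u\le d\}.$$
This is an operator space structure with the usual norm at level one. It belongs to $\mathcal H$ because $R\in\mathcal H$ and the admissible $u$ are stable under conjugation and under composition with contractions.

We have $\|[ue_1\ \cdots\ ue_k]\|_R^2=\sum_{j\le k}\|ue_j\|^2\le\min(k,d)$, with equality for a coordinate projection. So the row $[e_1\ \cdots\ e_k]$ has norm $k^\alpha$ in $E^\alpha$. It has norm $1$ in $\mathrm{MIN}(\ell_2)$. ∎

## 3. A common scheme

Both constructions start from the following data:

- Banach spaces $V_m$ ($m\ge0$), whose $\ell_1$-sum or $\ell_2$-sum is denoted by $V$;
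- linear contractions $J:\ell_2\to V_0$ and $P:V_0\to\ell_2$ with $PJ=\mathrm{id}$;
- for $m\ge1$, operator spaces $Z_m$ and linear contractions $Q_m:V_m\to Z_m$.

Regard $J$ as a map into $V$, and put $Pv=Pv_0$ for $v=(v_m)\in V$. Let $Z=(\bigoplus_{m\ge1}Z_m)_\infty$ and define $Q:V\to Z$ by $Qv=(Q_mv_m)_{m\ge1}$.

For $E\in\mathcal H$, let $V[E]$ be the operator space structure induced by the embedding
$$v\mapsto(v,Pv/N,Qv/N)\in\mathrm{MIN}(V)\oplus_\infty E\oplus_\infty Z.$$
Thus, for $x\in M_n(V)$ with coordinates $x_m\in M_n(V_m)$,
$$\|x\|_{V[E]}=\max\Big\{\|x\|_{\min},\ \tfrac1N\|Px_0\|_E,\ \tfrac1N\sup_{m\ge1}\|Q_mx_m\|_{Z_m}\Big\}. \tag{3}$$
We call $\|Px_0\|_E$ the *$0$-th term* of $x$, and $\|Q_mx_m\|_{Z_m}$ its *$m$-th term*.

By (1), $\|x\|_{V[E]}=\|x\|_{\min}$ when $n\le N$. This will give part 1 of Theorems A and B. The next proposition will give part 2.

**Proposition 2.** *Suppose that $QA$ is strictly singular for every bounded linear $A:\ell_2\to V$. If $V[E]$ almost completely real-isomorphically embeds into $V[F]$, then $E\simeq F$ or $E\simeq\mathrm{MIN}(\ell_2)$.*

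*Proof.* Different values of $N$ give completely isomorphic spaces, so take $N=1$. Then $J:E\to V[E]$ is a complete isometry. Hence there is $D\ge1$ such that for each $n$ some real-linear $T:\ell_2\to V$ satisfies
$$D^{-1}\|x\|_E\le\|Tx\|_{V[F]}\le D\|x\|_E\qquad(x\in M_n(\ell_2)).$$
Fix $n$ and define linear maps
$$Av=\tfrac12\big(Tv-iT(iv)\big),\qquad A'v=\tfrac12\big(T\bar v+iT(i\bar v)\big).$$
Then $Tx=Ax+A'\bar x$, and both summands have norm at most $D\|x\|_E$. In particular $\|A\|,\|A'\|\le D$.

There are a closed infinite-dimensional subspace $W\subset\ell_2$ and $s,s'\in[0,D]$ such that all unit vectors $v\in W$ satisfy
$$\|QAv\|\le\tfrac1n,\quad \|QA'\bar v\|\le\tfrac1n,\quad s\le\|PAv\|\le s+\tfrac1n,\quad s'\le\|PA'\bar v\|\le s'+\tfrac1n .$$
Indeed, pass to a subspace four times, working on the conjugate subspace when treating $A'$. The first two conditions come from strict singularity. For each of the last two, apply the spectral theorem to the modulus of the restricted operator: one of finitely many intervals $[j/n,(j+1)/n)$ has an infinite-dimensional spectral subspace.

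Let $x\in M_n(W)$. By (1) and (2),
$$\|Ax\|_{\min}\le D\|x\|_{\min},\qquad\|QAx\|_Z\le\|x\|_{\min},\qquad s\|x\|_F\le\|PAx\|_F\le s\|x\|_F+\|x\|_{\min}.$$
The same estimates hold for $A'\bar x$, with $s'$ in place of $s$. Setting $t_n=\max(s,s')$, we obtain
$$t_n\|x\|_F\le D\|x\|_E,\qquad \|x\|_E\le 2D\big(D\|x\|_{\min}+t_n\|x\|_F\big). \tag{4}$$
Applying (2) to a linear isometry of $\ell_2$ onto $W$ shows that (4) holds on all of $M_n(\ell_2)$. It therefore holds on $M_k(\ell_2)$ for all $k\le n$.

Let $t\in[0,D]$ be a cluster point of $(t_n)$. Then (4) holds at every level with $t$ in place of $t_n$. If $t=0$, then $E\simeq\mathrm{MIN}(\ell_2)$. If $t>0$, then $E\simeq F$. ∎

To construct the nonlinear maps, define pseudometrics on $\mathcal H$ by
$$d_n(E,F)=\sup\big\{\,\big|\|x\|_E-\|x\|_F\big|:\ x\in M_n(B_{\ell_2})\big\}.$$
A unitary moves the entries of $x$ into $\ell_2^{n^2}$. By (2), $d_n(E,F)$ is therefore the uniform distance between two continuous functions on the compact metric space $M_n(B_{\ell_2^{n^2}})$. So $(\mathcal H,d_n)$ is separable.

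Choose a countable $d_n$-dense set for each $n$. Let $(E_m)_{m\ge1}$ list the union of these sets, with each member repeated infinitely often. Fix this sequence from now on, and put
$$\lambda_0=0,\qquad\lambda_m=2^{-m}\quad(m\ge1).$$

**Lemma 3.** *Let $E,F\in\mathcal H$, $n\in\mathbb N$ and $\eta>0$. Put $E'_0=E$, $E''_0=F$, and $E'_m=E''_m=E_m$ for $m\ge1$. There is a permutation $\pi$ of $\{0,1,2,\dots\}$ with $\pi(0)\neq0$ such that:*

1. *every $m\ge1$ moved by $\pi$ satisfies $m\ge n$ and $m\lambda_m\le\eta$;*
2. *the numbers $\gamma_m=\lambda_{\pi(m)}-\lambda_m$ satisfy $\sum_m|\gamma_m|\le\eta$;*
3. *$d_n(E'_m,E''_{\pi(m)})\le2\eta$ for all $m\ge0$.*

*Proof.* Choose $m_*\ge n$ with $2\sum_{m\ge m_*}m\lambda_m\le\eta$. Choose distinct integers $m_k\ge m_*$, for $k\in\mathbb Z\setminus\{0\}$, such that $d_n(E_{m_k},E)\le\eta$ for $k>0$ and $d_n(E_{m_k},F)\le\eta$ for $k<0$. Put $m_0=0$. Let $\pi(m_k)=m_{k+1}$ for all $k\in\mathbb Z$, and let $\pi$ fix all other integers.

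Parts 1 and 2 follow from the choice of $m_*$. For part 3, both $E'_{m_k}$ and $E''_{m_{k+1}}$ are within $\eta$ of $E$ if $k\ge0$, and within $\eta$ of $F$ if $k<0$. ∎

## 4. A spiral on Hilbert space

Let $G=L_2(0,1)$ and $H=\ell_2(G)$, with inner products linear in the first variable. For $t\in\mathbb R$ put $\chi_t(s)=e^{ist}$. Then
$$\|\chi_t-\chi_{t'}\|_\infty\le|t-t'|,\qquad|\langle\chi_t,\chi_{t'}\rangle|\le\frac2{|t-t'|}\quad(t\ne t'). \tag{5}$$
For $\lambda\in\mathbb R$ define $\phi_\lambda:G\to G$ and $\Phi_\lambda:H\to H$ by
$$\phi_\lambda(g)=\chi_{\lambda\log\|g\|}\,g,\qquad\phi_\lambda(0)=0,\qquad\Phi_\lambda\big((g_i)_i\big)=(\phi_\lambda(g_i))_i .$$
These maps preserve norms. They satisfy $\Phi_0=\mathrm{id}$ and $\Phi_\lambda\Phi_{\lambda'}=\Phi_{\lambda+\lambda'}$, so they are bijections.

**Lemma 4.** *The map $\Phi_\lambda$ is $(1+|\lambda|)$-Lipschitz, and*
$$|\langle\Phi_\lambda v,\Phi_\lambda w\rangle-\langle v,w\rangle|\le\tfrac{|\lambda|}2\big(\|v\|^2+\|w\|^2\big)\qquad(v,w\in H).$$

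*Proof.* It suffices to treat one coordinate. Let $g,h\in G$ with $a=\|g\|\ge b=\|h\|$. The case $b=0$ is trivial. Otherwise (5) gives
$$\|\phi_\lambda g-\phi_\lambda h\|\le\|g-h\|+|\lambda|\,b\log(a/b)\le(1+|\lambda|)\|g-h\|,$$
$$|\langle\phi_\lambda g,\phi_\lambda h\rangle-\langle g,h\rangle|\le|\lambda|\,ab\log(a/b)\le|\lambda|a^2/2 .$$
Here we used $\log t\le t-1$ and $\log t\le t/2$. ∎

Let $J:\ell_2\to H$ be the linear isometry $Ja=(a_i\chi_0)_i$, and let $P=J^*$. Define a seminorm $p_\lambda\le\|\cdot\|$ on $H$ by
$$p_\lambda(w)=\sup_{a\in B_{\ell_2}}|\langle w,\Phi_\lambda Ja\rangle| .$$
By Lemma 4, $p_\lambda(\Phi_\lambda v)$ is within $|\lambda|$ of $\|Pv\|$ for $v\in B_H$. The operator $P$ is isometric on an infinite-dimensional subspace. In contrast, $p_\lambda$ is bounded below on no such subspace, however small $\lambda>0$ is.

**Lemma 5.** *Let $\lambda>0$ and $0<\delta<1$. Every infinite-dimensional subspace $W\subset H$ contains a unit vector $w$ with $p_\lambda(w)\le4\delta$.*

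*Proof.* **Step 1: an additive majorant.** For $K\in\mathbb N$, $g\in G$ and $z=(z_i)\in H$, put
$$\psi_K(g)=\sup_{u>0}\Big(u\,\big|\langle g,\chi_{\lambda\log(u/\sqrt K)}\rangle\big|-\delta u^2\Big),\qquad\Psi_K(z)=\sum_i\psi_K(z_i).$$
We have $0\le\psi_K(g)\le\|g\|^2/(4\delta)$. So $\Psi_K$ is finite, and it is additive on disjointly supported vectors.

Let $a\in B_{\ell_2}$. If $a_i\neq0$, the choice $u=\sqrt K|a_i|$ gives
$$\sqrt K\,|a_i|\,\big|\langle z_i,\chi_{\lambda\log|a_i|}\rangle\big|\le\delta K|a_i|^2+\psi_K(z_i).$$
Sum over $i$, divide by $K$, and take the supremum over $a$. This yields
$$p_\lambda(z/\sqrt K)\le\delta+\Psi_K(z)/K. \tag{6}$$

**Step 2: one of finitely many scales works.** Fix an integer $L\ge\delta^{-2}$. Choose positive integers $K_1<\dots<K_L$ with
$$\tfrac\lambda2\log(K_{l+1}/K_l)\ge2L+2\lambda\log(1/\delta).$$
We claim that
$$\sum_{l=1}^L\psi_{K_l}(g)\le2\delta L\|g\|^2\qquad(g\in G). \tag{7}$$

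Assume $g\ne0$ and take any $u_1,\dots,u_L>0$. Put $t_l=\lambda\log(u_l/\sqrt{K_l})$ and $c_l=|\langle g,\chi_{t_l}\rangle|\le\|g\|$. Let
$$\Lambda=\{l:\ \delta\|g\|<u_l<\|g\|/\delta\}.$$
For $l\notin\Lambda$ we have $u_lc_l-\delta u_l^2\le\delta\|g\|^2$.

For distinct $l,l'\in\Lambda$ we have $|\log(u_l/u_{l'})|\le2\log(1/\delta)$, and hence $|t_l-t_{l'}|\ge2L$. By (5), the Gram matrix of $(\chi_{t_l})_{l\in\Lambda}$ has diagonal entries $1$ and other entries of modulus at most $1/L$. Its norm is thus at most $2$, so $\sum_{l\in\Lambda}c_l^2\le2\|g\|^2$.

Since $uc-\delta u^2\le c^2/(4\delta)$, we get
$$\sum_{l=1}^L(u_lc_l-\delta u_l^2)\le\Big(\delta L+\frac1{2\delta}\Big)\|g\|^2\le2\delta L\|g\|^2 .$$
This proves (7). Summing (7) over coordinates shows that
$$\text{for every }z\in B_H\text{ there is }l\le L\text{ with }\Psi_{K_l}(z)\le2\delta. \tag{8}$$

**Step 3: averaging blocks.** Let $(w^j)$ be an orthonormal sequence in $W$. Let $R_k$ be the projection of $H$ onto its first $k$ coordinates. The set $R_k\Phi_\lambda J(B_{\ell_2})=\Phi_\lambda J(B_{\ell_2^k})$ is compact, and $w^j\to0$ weakly. Hence $p_\lambda(R_kw^j)\to0$ as $j\to\infty$, for each $k$. Also $\|w^j-R_kw^j\|\to0$ as $k\to\infty$, for each $j$.

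After passing to a subsequence, we can therefore find $0=k_0<k_1<\cdots$ such that the vectors $z^j=(R_{k_j}-R_{k_{j-1}})w^j$ satisfy
$$p_\lambda(w^j-z^j)\le\delta2^{-j}.$$
The $z^j$ are disjointly supported and lie in $B_H$. By (8), there is $K\in\{K_1,\dots,K_L\}$ with $\Psi_K(z^j)\le2\delta$ for infinitely many $j$. Let $I$ consist of $K$ such indices. Then $w=K^{-1/2}\sum_{j\in I}w^j$ is a unit vector in $W$, and (6) gives
$$p_\lambda(w)\le\delta+p_\lambda\Big(K^{-1/2}\sum_{j\in I}z^j\Big)\le2\delta+\frac1K\sum_{j\in I}\Psi_K(z^j)\le4\delta .\qquad∎$$

We now use the spiral to transport the matrix norms of $E_m$.

**Lemma 6.** *For each $m\ge1$ there are an operator space $Z_m$ and a strictly singular linear contraction $Q_m:H\to Z_m$ such that*
$$\Big|\,\|Q_m(\Phi_{\lambda_m}x-\Phi_{\lambda_m}y)\|_{Z_m}-\|P(x-y)\|_{E_m}\Big|\le4nr^2m\lambda_m \tag{9}$$
*whenever $n\le m$, $r\ge1$ and $x,y\in M_n(rB_H)$.*

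*Proof.* Write $\lambda=\lambda_m$. Let $\mathcal U$ be the set of complete contractions $u:E_m\to M_m$. For $n\le m$ and $z\in M_n(E_m)$,
$$\|z\|_{E_m}=\sup_{u\in\mathcal U}\|uz\|. \tag{10}$$
Indeed, represent $E_m$ on a Hilbert space and take two unit vectors that almost norm $z$. The $n$ components of each span a space of dimension at most $m$, and we compress to these two spaces.

Each $u\in\mathcal U$ has the form $u(a)=[\langle a,a^u_{kl}\rangle]_{k,l\le m}$ with $a^u_{kl}\in B_{\ell_2}$. Define a linear map $\tilde u:H\to M_m$ by
$$\tilde u(w)=(1+m\lambda)^{-1}\big[\langle w,\Phi_\lambda Ja^u_{kl}\rangle\big]_{k,l\le m}.$$
For $r\ge1$ and $v\in rB_H$, Lemma 4 and (1) give
$$\|(1+m\lambda)\tilde u(\Phi_\lambda v)-u(Pv)\|\le m\lambda r^2 .$$
Taking $r=1$ and using $\Phi_\lambda(B_H)=B_H$, we see that $\|\tilde u\|\le1$. It follows that
$$\|\tilde u(\Phi_\lambda v)-u(Pv)\|\le2m\lambda r^2\qquad(v\in rB_H). \tag{11}$$

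Let $Z_m=\ell_\infty(\mathcal U;M_m)$ and $Q_mw=(\tilde u(w))_{u\in\mathcal U}$. This is a contraction, and (9) follows from (11), (1) and (10). Finally, $\|Q_mw\|\le m\,p_\lambda(w)$ by (1), so $Q_m$ is strictly singular by Lemma 5. ∎

## 5. Proof of Theorem A

Apply Section 3 with $V_m=H$ for all $m\ge0$. Let $V$ be their $\ell_2$-sum, which is isometric to $\ell_2$. Take $J$, $P$ and $Q_m$ from Section 4, and put $X_E=V[E]$. Part 1 was noted after (3).

**Part 2.** By Proposition 2, it suffices to show that $Q$ is strictly singular. For each $k$, the map $v\mapsto(Q_mv_m)_{1\le m\le k}$ is strictly singular. For each $v\in V$, we have $\|Q_mv_m\|\le\|v_m\|\to0$.

Given an infinite-dimensional subspace $W\subset V$ and $K\in\mathbb N$, we can thus choose inductively orthonormal $w^1,\dots,w^K\in W$ and integers $0=k_0<\dots<k_K$ such that
$$\|Q_mw^j_m\|\le1/K\qquad\text{for all }m\ge1\text{ outside }(k_{j-1},k_j].$$
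Then $w=\sum_jw^j$ has $\|w\|=\sqrt K$ and $\|Qw\|\le2$. So $Q$ is not bounded below on $W$.

**Part 3.** Put $\eta=\varepsilon/(12nr^2)$ and take $\pi$ and $\gamma_m$ from Lemma 3. Define
$$f(v)_{\pi(m)}=\Phi_{\gamma_m}(v_m)\qquad(m\ge0).$$
This is a norm-preserving bijection of $V$. By Lemma 4, both $f$ and $f^{-1}$ are $(1+\eta)$-Lipschitz, and
$$|\langle f(v),f(w)\rangle-\langle v,w\rangle|\le\eta r^2\qquad(v\in rB_V,\ w\in B_V).$$

Let $x,y\in M_n(rB_V)$. We compare the quantities in (3) for $x-y$ in $V[E]$ and for $f(x)-f(y)$ in $V[F]$. Since $f(B_V)=B_V$,
$$\|f(x)-f(y)\|_{\min}=\sup_{w\in B_V}\big\|[\langle f(x_{ij})-f(y_{ij}),f(w)\rangle]\big\| .$$
By (1), this differs from $\|x-y\|_{\min}$ by at most $2nr^2\eta$.

Next compare the $m$-th term of $x-y$ with the $\pi(m)$-th term of $f(x)-f(y)$. They are equal if $\pi(m)=m$. Otherwise put $x'=\Phi_{-\lambda_m}x_m$ and $y'=\Phi_{-\lambda_m}y_m$. Then
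$$x_m=\Phi_{\lambda_m}x',\qquad f(x)_{\pi(m)}=\Phi_{\lambda_{\pi(m)}}x',$$
and likewise for $y$. By (9) and Lemma 3(1), the two terms are within $4nr^2\eta$ of
$$\|P(x'-y')\|_{E'_m}\qquad\text{and}\qquad\|P(x'-y')\|_{E''_{\pi(m)}},$$
respectively. A term of index $0$ equals the corresponding quantity exactly, because $\lambda_0=0$. By Lemma 3(3), the two displayed quantities differ by at most $4r\eta$.

So all corresponding quantities in (3) differ by at most $12nr^2\eta=\varepsilon$. The same then holds for their suprema. ∎

## 6. Proof of Theorem B

The Lipschitz-free space $\mathcal F(M)$ of a pointed metric space $(M,d)$ is a real Banach space. It is the closed span of vectors $\delta(a)$, $a\in M$, with $\delta(0)=0$ and $\|\delta(a)-\delta(b)\|=d(a,b)$. For every Lipschitz map $g$ from $M$ into a Banach space with $g(0)=0$, there is a unique bounded real-linear map $\hat g$ with $\hat g\circ\delta=g$, and $\|\hat g\|=\operatorname{Lip}(g)$.

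We use the following result [Ka, Theorem 4.6].

> **Theorem (Kalton).** If $(M,d)$ is a pointed metric space and $\omega$ is a nontrivial gauge, then $\mathcal F(M,\omega\circ d)$ has the Schur property: weakly null sequences in it are norm null.

Let $\mathcal F$ be a complexification of the free space over $\ell_2$ with the metric $\omega(\|a-b\|)$, with a norm extending the original one. It is a separable Schur space. Since $\omega(t)\ge t$, linearizing the identity of $\ell_2$ and extending complex-linearly gives a bounded linear map $\beta:\mathcal F\to\ell_2$ with $\beta\delta(a)=a$.

Apply Section 3 with
$$V_m=\{(a,\mu)\in\ell_2\oplus_1\mathcal F:\ \beta\mu=\lambda_ma\},\qquad V=\Big(\bigoplus_{m\ge0}V_m\Big)_{\ell_1}.$$
Here $V_0=\ell_2\oplus_1\ker\beta$. Let $Ja=(a,0)$ and $P(a,\mu)=a$. For $m\ge1$, let $Z_m=E_m$ and $Q_m(a,\mu)=a$. Put $Y_E=V[E]$. The space $V$ is separable, and part 1 was noted after (3).

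**Part 2.** For $m\ge1$, the map $\mu\mapsto(\lambda_m^{-1}\beta\mu,\mu)$ is an isomorphism of $\mathcal F$ onto $V_m$. An $\ell_1$-sum of Schur spaces is a Schur space, so $Q$ factors through the Schur space $(\bigoplus_{m\ge1}V_m)_{\ell_1}$. Hence $QA$ is compact for every bounded linear $A:\ell_2\to V$, and Proposition 2 applies.

**Part 3.** Put $\eta=\varepsilon/(2n)$ and take $\pi$ and $\gamma_m$ from Lemma 3. For $v=((a_m,\mu_m))_{m}\in V$, define
$$f(v)_{\pi(m)}=\big(a_m,\ \mu_m+\gamma_m\delta(a_m)\big).$$
This vector lies in $V_{\pi(m)}$, because $\beta(\mu_m+\gamma_m\delta(a_m))=(\lambda_m+\gamma_m)a_m=\lambda_{\pi(m)}a_m$.

View $V$ as a subspace of $\ell_1(\ell_2\oplus_1\mathcal F)$. Then $f=U\circ(\mathrm{id}+g)$, where $U$ is the linear isometry that permutes the coordinates by $\pi$, and $g(v)_m=(0,\gamma_m\delta(a_m))$. We have $g(0)=0$, and by Lemma 3(2),
$$\|g(v)-g(w)\|\le\eta\,\omega(\|v-w\|).$$
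In particular $f$ maps $V$ into $V$.

Let $x,y\in M_n(V)$ and put $t=\|x-y\|_{V[E]}$. By (1),
$$\big|\,\|f(x)-f(y)\|_{\min}-\|x-y\|_{\min}\big|\le n\eta\,\omega(t).$$
The $\ell_2$-component of $(x-y)_m$ equals that of $(f(x)-f(y))_{\pi(m)}$, and its entries have norm at most $t$. By Lemma 3(3), the $m$-th term of $x-y$ and the $\pi(m)$-th term of $f(x)-f(y)$ differ by at most $2\eta t\le2\eta\,\omega(t)$. Now (3) gives the required estimate for $f$.

Finally, $f$ has the inverse
$$f^{-1}(v)_m=\big(a_{\pi(m)},\ \mu_{\pi(m)}-\gamma_m\delta(a_{\pi(m)})\big).$$
This map has the same form, with $\pi^{-1}$ in place of $\pi$ and with $E,F$ interchanged. So it satisfies the same estimate. ∎

## 7. Proof of Theorem C

We may assume $f^n(0)=0$. Subdividing segments gives constants $L,b$, independent of $n$, with
$$\|f^n(x)-f^n(y)\|\le L\|x-y\|+b\qquad(x,y\in M_n(X)).$$
In case (b) we take $b=0$. There is also $s>0$, independent of $n$, such that $\|x\|\ge s$ implies $\|f^n(x)\|\ge1$ for $x\in M_n(X)$. Padding with zeros shows that both statements hold on $M_k(X)$ for $k\le n$.

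Let $n$ be a power of $2$, write $f=f^n$, and put
$$\Delta_h(v)=f(v+h)-f(v),\qquad \rho_n(t)=\frac{2Lt}{\sqrt n}+\frac{2b}n .$$

**Step 1: increments are almost constant.** We claim that
$$\|\Delta_h(v)-\Delta_h(w)\|\le \rho_n(\|h\|)\qquad(v,w,h\in X). \tag{12}$$
Let $[\sigma_{ij}]$ be an $n\times n$ Hadamard matrix. Its entries are $\pm1$ and its norm is $\sqrt n$. Define $x,y\in M_n(X)$ by
$$(x_{ij},y_{ij})=\begin{cases}(v+h,\,v)&\text{if }\sigma_{ij}=1,\\(w,\,w+h)&\text{if }\sigma_{ij}=-1.\end{cases}$$
Then $x-y=[\sigma_{ij}h]$, so $z=f(x)-f(y)$ has norm at most $L\sqrt n\|h\|+b$. The entries of $z$ are $\Delta_h(v)$ where $\sigma_{ij}=1$, and $-\Delta_h(w)$ elsewhere.

Interchanging $v$ and $w$ gives a matrix $z'$ with the same norm bound. Every entry of $z-z'$ equals $\Delta_h(v)-\Delta_h(w)$. Hence $\|z-z'\|=n\|\Delta_h(v)-\Delta_h(w)\|$, which proves (12).

**Step 2: a real-linear approximation.** Let $\mathfrak m$ be an invariant mean on the bounded functions on the abelian group $X$. Define $T_0:X\to Y^{**}$ by
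$$(T_0h)(\varphi)=\mathfrak m(\varphi\circ\Delta_h)\qquad(\varphi\in Y^*).$$
The identity $\Delta_{h+h'}(v)=\Delta_h(v+h')+\Delta_{h'}(v)$ shows that $T_0$ is additive. It is bounded on $B_X$, so it is continuous and real-linear. Averaging (12) over $w$ gives
$$\|\Delta_h(v)-T_0h\|\le \rho_n(\|h\|)\qquad(v,h\in X). \tag{13}$$

We now find a real-linear map $T:X\to Y$ with
$$\|Th-f(h)\|\le C\rho_n(\|h\|)\qquad(h\in X), \tag{14}$$
where $C$ is independent of $n$.

In case (a), let $\Pi:Y^{**}\to Y$ be a bounded projection and put $T=\Pi T_0$. Then (13) with $v=0$ gives (14) with $C=\|\Pi\|$.

In case (b), let $\beta_X:\mathcal F(X)\to X$ be the linearization of the identity. Since $X$ is separable, the Godefroy–Kalton lifting theorem [GK, Theorem 3.1] gives a real-linear isometry $U:X\to\mathcal F(X)$ with $\beta_XU=\mathrm{id}$. Put $T=\hat fU$, which takes values in $Y$. By (13), the map $f-T_0$ is $2L/\sqrt n$-Lipschitz. Its linearization is $\hat f-T_0\beta_X$, so
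$$\|T-T_0\|=\|(\hat f-T_0\beta_X)U\|\le2L/\sqrt n .$$
Together with (13), this gives (14) with $C=2$.

**Step 3: matrix estimates.** Given $k$, choose a power of two $n\ge k$ with $kC\rho_n(s)\le\frac12$. Let $x\in M_k(X)$ with $\|x\|=s$. By (1) and (14), $\|Tx-f(x)\|\le\frac12$. Therefore
$$\tfrac12\le\|Tx\|\le Ls+b+\tfrac12 .$$
By real homogeneity, $T:M_k(X)\to M_k(Y)$ is an isomorphic embedding with constants independent of $k$. This proves the first assertion.

**Step 4: surjectivity.** If the $f^n$ are bijections, their inverses are equi-coarse. So there is $L'$, independent of $n$, such that $\|(f^n)^{-1}(w)\|\le L'$ for all $w\in B_Y$. In Step 3, take $n$ so large that also $C\rho_n(L')\le\frac12$. By (14), every $w\in B_Y$ then lies within $\frac12$ of the closed real subspace $T(X)$. Riesz's lemma gives $T(X)=Y$. ∎
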